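# The Sun–Zhu rigidity theorem from the Weyl commutation relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun and Zhu determined the tempered distributions over a local field whose support and Fourier support lie in given finite unions of affine subspaces, assuming that no pair of these subspaces is "thick". We give a short proof of their theorem in full generality. On a suitable quotient space, a group of translations and a group of modulations both act locally finitely. If the two groups do not commute, the quotient is zero. This reduces the problem to a commuting case, which is settled by taking generalized eigenspaces.

## 1. Introduction

Let $k$ be a local field, archimedean or not and of any characteristic. Let $\psi$ be a nontrivial unitary character of $k$. Let $E$ and $F$ be finite-dimensional $k$-vector spaces with a nondegenerate pairing $\langle\, ,\rangle$, and put $e(x,y)=\psi(\langle x,y\rangle)$. We fix Haar measures, so that the Fourier transform of a tempered distribution $D$ on $E$, with kernel $e(x,y)$, is a tempered distribution $\widehat D$ on $F$. For closed sets $A\subseteq E$ and $B\subseteq F$, put

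$$V(A,B)=\{D \text{ tempered}:\ \operatorname{supp}D\subseteq A,\ \operatorname{supp}\widehat D\subseteq B\}.$$

The *direction* of an affine subspace $X$ is the linear subspace $\vec X=X-X$. A pair of affine subspaces $X\subseteq E$, $Y\subseteq F$ is called

- *thick* if $\vec Y^{\perp}\subsetneq \vec X$,
- *perfect* if $\vec Y^{\perp}=\vec X$,
- *thin* if $\vec Y^{\perp}\not\subseteq \vec X$.

These conditions are symmetric in $X$ and $Y$.

**Theorem** (Sun–Zhu [6, Theorem A]). *Let $\mathcal X$ and $\mathcal Y$ be finite sets of affine subspaces of $E$ and $F$ respectively. If no pair in $\mathcal X\times\mathcal Y$ is thick, then*

$$V\Big(\bigcup\mathcal X,\ \bigcup\mathcal Y\Big)=\bigoplus_{(X,Y)\in\mathcal X\times\mathcal Y\ \text{perfect}}V(X,Y).$$

### Previous work

A special case of this theorem is used in the proof of the archimedean multiplicity one theorems [7, §3]. Related restrictions on supports, in characteristic zero, come from the theory of singular supports [1, 2] and from Sun's uncertainty theorem [5, Appendix C].

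The only proof of the full theorem that we know is the original one in [6]. It has four parts.

1. A measure-zero argument produces vectors whose integer combinations are in general position (Lemma 2.1).
2. A product of difference operators along these vectors is expanded, and the translated supports are separated in a small neighbourhood. This removes an $X$ that is thin against *every* $Y$ (Proposition 2.2).
3. Families of parallel subspaces are treated by one argument for archimedean fields and another for nonarchimedean fields (Proposition 3.1).
4. The main step splits off one direction, under thinness assumptions against *all* the other directions. It uses a second general-position construction, a second expansion, and a local comparison of distributions on auxiliary families of translates and intersections (Proposition 4.1).

### What is new

The theorem is Sun and Zhu's. Our contribution is the proof, and in particular a splitting lemma that needs only *one* thin pair and assumes nothing about the other pairs (Lemma 2).

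To obtain it, we first record only the directions of the subspaces. The resulting spaces of distributions are stable under all translations and modulations, so these operators act on their quotients. The splitting lemma then follows from the linear independence of eigenvectors, and it makes the induction immediate. A short argument at the end recovers the positions of the subspaces.

No general-position choices, expansions of difference operators or comparisons in small neighbourhoods are needed. One finiteness lemma handles both the thin case and the parallel case. The distinction between archimedean and nonarchimedean fields appears only in the textbook fact (F3) below. We use no result of [6], and no description of the spaces $V(X,Y)$.

Two ideas are borrowed. Removing part of a support by multiplying by a trigonometric polynomial is the starting point of [6]. The eigenvector argument is the classical reason why the Weyl commutation relation has no nonzero finite-dimensional representation. Playing finite dimensionality against infinitely many independent translates also underlies the uncertainty principle of Amrein and Berthier [3].

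## 2. Three standard facts

For $u\in E$, let $T_u$ be translation of distributions by $u$. For $v\in F$, let $M_v$ be multiplication by $e(\cdot,v)$, called a modulation. A *trigonometric polynomial* is a finite linear combination of the functions $e(\cdot,v)$.

**(F1)** We have

$$\widehat{T_uD}=e(u,\cdot)\,\widehat D,\qquad \widehat{M_vD}=\widehat D(\cdot+v),\qquad M_vT_u=e(u,v)\,T_uM_v .$$

The last identity is the Weyl commutation relation. Applying the Fourier transform twice gives a nonzero multiple of the reflection $x\mapsto -x$, so the roles of $E$ and $F$ can be exchanged.

**(F2)** Let $L\subseteq E$ be a linear subspace. The characters $e(x,\cdot)$ and $e(x',\cdot)$ agree on $L^\perp$ if and only if $x-x'\in L$.

Indeed, if $x-x'\notin L$, then $\langle x-x',\cdot\rangle$ maps $L^\perp$ onto $k$, and $\psi$ is nontrivial.

**(F3)** For each tempered distribution $D$ there is an integer $m\ge 0$ with the following property. If $U$ is open and a trigonometric polynomial $f$ vanishes to order $m$ at every point of $U\cap\operatorname{supp}D$, then $fD=0$ on $U$.

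For nonarchimedean $k$, "vanishes to order $m$" just means "vanishes", and the statement holds because $f$ is locally constant. For archimedean $k$, it means that all real partial derivatives of order at most $m$ vanish. We then take $m$ to be the order of $D$, which is finite because $D$ is tempered. By [4, Theorem 2.3.3], a compactly supported distribution of order at most $m$ annihilates every smooth function that vanishes to order $m$ on its support. Apply this to $\varphi D$ and $f$, for $\varphi\in C_c^\infty(U)$.

## 3. Decomposition by directions

Let $\mathcal L$ and $\mathcal N$ be finite sets of *linear* subspaces of $E$ and $F$ respectively. Let $W(\mathcal L,\mathcal N)$ be the space of tempered distributions $D$ such that

- $\operatorname{supp}D$ lies in a finite union of cosets of members of $\mathcal L$, and
- $\operatorname{supp}\widehat D$ lies in a finite union of cosets of members of $\mathcal N$.

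The cosets may depend on $D$. This space is zero if $\mathcal L$ or $\mathcal N$ is empty. By (F1), it is stable under every $T_u$ and $M_v$. Hence, for $L\in\mathcal L$ and $N\in\mathcal N$, these operators act on the algebraic quotient

$$Q=\frac{W(\mathcal L,\mathcal N)}{W(\mathcal L\setminus\{L\},\,\mathcal N)+W(\mathcal L,\,\mathcal N\setminus\{N\})}.$$

Recall that a linear group action is *locally finite* if every orbit spans a finite-dimensional space.

**Lemma 1** (finiteness). *Each of the groups $\{M_v: v\in L^\perp\}$ and $\{T_u: u\in N^\perp\}$ acts locally finitely on $Q$.*

*Proof.* Let $D\in W(\mathcal L,\mathcal N)$, and take $m$ as in (F3). Write $\operatorname{supp}D\subseteq A\cup B$, where $A$ is a finite union of cosets of $L$ and $B$ is a finite union of cosets of the other members of $\mathcal L$. Let $P$ be the span of the functions $e(\cdot,v)$ with $v\in L^\perp$. We must show that $PD\subseteq W(\mathcal L,\mathcal N)$ has finite-dimensional image in $Q$.

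Every $f\in P$ is invariant under translation by $L$. So $f$ vanishes to order $m$ on $A$ as soon as it does so at one chosen point of each of the finitely many cosets. This is a finite set of linear conditions, and it defines a subspace $P_0\subseteq P$ of finite codimension.

For $f\in P_0$, fact (F3) with $U=E\setminus B$ shows that $fD$ is supported in $B$. Hence $fD\in W(\mathcal L\setminus\{L\},\mathcal N)$. The image of $PD$ in $Q$ therefore has dimension at most $\dim P/P_0$.

For the second group, apply the same argument to $\widehat D$, on which $T_u$ acts as multiplication by $e(u,\cdot)$. ∎

**Lemma 2** (a thin pair splits). *If $L\in\mathcal L$ and $N\in\mathcal N$ form a thin pair, then*

$$W(\mathcal L,\mathcal N)=W(\mathcal L\setminus\{L\},\,\mathcal N)+W(\mathcal L,\,\mathcal N\setminus\{N\}).$$

*Proof.* Suppose that $Q\ne0$. By Lemma 1, the commuting operators $M_v$, $v\in L^\perp$, have a common eigenvector $q\neq 0$ in $Q$, say $M_vq=\chi(v)q$. By (F1), each $T_uq$ is again a common eigenvector:

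$$M_v(T_uq)=e(u,v)\chi(v)\,T_uq\qquad(v\in L^\perp).$$

By (F2), vectors $u$ in distinct cosets of $L$ give distinct eigencharacters, and hence linearly independent eigenvectors. Since $N^\perp\not\subseteq L$ and $k$ is infinite, $N^\perp$ meets infinitely many cosets of $L$. So the vectors $T_uq$, $u\in N^\perp$, span an infinite-dimensional space. This contradicts Lemma 1. ∎

**Lemma 3** (a perfect pair). *Every element of $W(\{L\},\{L^\perp\})$ is a finite sum of elements of spaces $V(X,Y)$, where $X$ is a coset of $L$ and $Y$ is a coset of $L^\perp$.*

*Proof.* Here $Q$ is $W(\{L\},\{L^\perp\})$ itself. The two groups in Lemma 1 are $\{M_v:v\in L^\perp\}$ and $\{T_u:u\in L\}$, and they commute by (F1). Each acts locally finitely, so every vector lies in a finite-dimensional subspace stable under both. Such a subspace is a sum of common generalized eigenspaces. It therefore suffices to consider a common generalized eigenvector $D$.

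For each $v\in L^\perp$ we have $(e(\cdot,v)-\chi(v))^nD=0$ for some scalar $\chi(v)$ and some $n\geq 1$. Thus $e(\cdot,v)$ is constant on $\operatorname{supp}D$. By (F2), $\operatorname{supp}D$ lies in a single coset of $L$. The same argument with the $T_u$ shows that $\operatorname{supp}\widehat D$ lies in a single coset of $L^\perp$. ∎

**Proposition 4.** *If no pair in $\mathcal L\times\mathcal N$ is thick, then $W(\mathcal L,\mathcal N)$ is spanned by the spaces $V(X,Y)$ with $(X,Y)$ perfect, $\vec X\in\mathcal L$ and $\vec Y\in\mathcal N$. In particular, $W(\mathcal L,\mathcal N)=0$ if all pairs in $\mathcal L\times\mathcal N$ are thin.*

*Proof.* Use induction on $|\mathcal L|+|\mathcal N|$. If either set is empty, the space is zero. If some pair is thin, apply Lemma 2 and the induction hypothesis. In the remaining case, both sets are nonempty and every pair is perfect. Then $\mathcal L=\{L\}$ and $\mathcal N=\{L^\perp\}$ for some $L$, and Lemma 3 applies. ∎

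## 4. Proof of the theorem

It remains to see which cosets can occur, and that the sum is direct. One lemma does both.

**Lemma 5** (no cancellation). *Let $D=D_1+\dots+D_r$, where $0\neq D_i\in V(X_i,Y_i)$ and the $(X_i,Y_i)$ are distinct perfect pairs. Suppose that $\operatorname{supp}D\subseteq\bigcup\mathcal Z$ for a finite, possibly empty, set $\mathcal Z$ of affine subspaces. Then each $X_i$ is contained in a member of $\mathcal Z$.*

*Proof.* Suppose not. Among the $X_i$ contained in no member of $\mathcal Z$, choose one of largest dimension and call it $X$. Then $X$ is not contained in any $X_j\neq X$ either, since such an $X_j$ would be a larger choice. Put

$$D'=\sum_{i:\,X_i=X}D_i=D-\sum_{j:\,X_j\ne X}D_j .$$

By the first expression, $D'$ is supported in $X$, and $\widehat{D'}$ is supported in finitely many cosets of $\vec X^\perp$. By the second, $D'$ is then supported in the union of the sets $X\cap Z$ with $Z\in\mathcal Z$ and $X\cap X_j$ with $X_j\ne X$. Each of these finitely many sets, if nonempty, is a proper affine subspace of $X$, and so forms a thin pair with $\vec X^\perp$. Proposition 4 gives $D'=0$.

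On the other hand, the $Y_i$ with $X_i=X$ are distinct cosets of $\vec X^\perp$. So $\widehat{D'}$ is a nonempty sum of nonzero distributions with pairwise disjoint supports, and cannot be zero. ∎

*Proof of the Theorem.* Each $V(X,Y)$ on the right side is contained in the left side. Lemma 5 with $\mathcal Z=\varnothing$ shows that nonzero elements belonging to distinct perfect pairs cannot add up to zero. Hence the sum is direct.

Now let $D\in V(\bigcup\mathcal X,\bigcup\mathcal Y)$. Apply Proposition 4 to the sets of directions of the members of $\mathcal X$ and $\mathcal Y$. After collecting terms, we obtain a finite sum $D=\sum_i D_i$, where $0\ne D_i\in V(X_i,Y_i)$ and the $(X_i,Y_i)$ are distinct perfect pairs.

Fix $i$. Lemma 5, applied to $D$ and to $\widehat D$, gives $X\in\mathcal X$ and $Y\in\mathcal Y$ with $X_i\subseteq X$ and $Y_i\subseteq Y$. Then

$$\vec Y^{\perp}\ \subseteq\ \vec Y_i^{\perp}\ =\ \vec X_i\ \subseteq\ \vec X .$$

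Since $(X,Y)$ is not thick, both inclusions are equalities. Therefore $X_i=X$ and $Y_i=Y$. So every $(X_i,Y_i)$ is a perfect pair in $\mathcal X\times\mathcal Y$, and $D$ belongs to the right side. ∎
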